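\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{slashed}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,inner=3.2cm,outer=3.2cm]{geometry}
\usepackage{hyperref}

\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Cl}{\C\ell}
\newcommand{\Roe}{\mathrm{C}^*}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cAz}{\mathcal{A}_0}
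\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fcbar}{\bar{\mathfrak{c}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Lin}{\mathfrak{B}}
\newcommand{\grKom}{\widehat{\mathfrak{K}}}
\newcommand{\grl}{\widehat{\ell}^2}
\newcommand{\gt}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the wrong way formula for submanifold obstructions to uniform positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Engel and Wulff showed that a lift of the Thom class of a submanifold through a coarse co-assembly map gives a wrong way map, which sends the coarse index of the ambient Dirac operator to that of the submanifold and so obstructs uniformly positive scalar curvature. We give a short proof of this theorem. It needs no $\mathrm{E}$-theory, no bordism invariance and no Mehler formula. The tools are the naturality of the boundary map in $\K$-theory, a resolvent identity and a Bochner formula on Euclidean space.
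\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The coarse index of the Dirac operator on a complete spin manifold $M$ obstructs uniformly positive scalar curvature, but it lies in the $\K$-theory of the Roe algebra, where non-vanishing is hard to check. One remedy, which goes back to Roe's partitioned manifold index theorem \cite{Roe88}, is to compare it with the index of a submanifold $N$. This has been done for hypersurfaces and for their transversal intersections, see \cite{SZ,BL,HdK}. Engel and Wulff \cite{EW} found a construction that allows every codimension and every $\K$-oriented normal bundle. The purpose of this article is to give a short proof of their main theorem. The notation is recalled in Sections~\ref{sec:recall} and~\ref{sec:thomdef}.

\begin{thm}[{\cite[Theorems 1.6 and 7.2]{EW}}]\label{thm:main}
Let $(M,g)$ be a complete Riemannian spin manifold of dimension $m$, and let $i\colon N\hookrightarrow M$ be a complete submanifold of dimension $n=m-r$ with $\K$-oriented normal bundle $V$. Denote by $\slashed D_M$ and $\slashed D_N$ the Clifford linear spin and spin$^{\mathrm c}$ Dirac operators. Suppose that $N$ is uniformly embedded, that $M$ has bounded geometry on some $R$-neighborhood of $N$, and that the line bundle of the $\K$-orientation has bounded geometry.

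Suppose further that the Thom class $\tau$ has a preimage $\tilde\tau$ under the co-assembly map
\[
\mu_N\colon\K(\fc_N(M;\Cl_{1,r}))\to\K(\cAz(N\Subset M;\Cl_{0,r}))\,.
\]
Then the wrong way map $x\mapsto\partial(x\cap\tilde\tau)$ satisfies
\begin{equation}\label{eq:main}
\partial\bigl(\ind(\slashed D_M,N)\cap\tilde\tau\bigr)=i_*\ind(\slashed D_N)\in\K(\Roe(N\subset M;\Cl_{m,r}))\,.
\end{equation}
If $i_*\ind(\slashed D_N)\neq0$, then no metric in the quasi-isometry class of $g$ has uniformly positive scalar curvature outside of a controlled neighborhood of $N$.
\end{thm}

The domain of the wrong way map needs a comment. The cap product is induced by the formula $[T]\gt[f]\mapsto[Tf]$. In \cite[Lemma 6.11]{EW} it is constructed when all of $M$ has bounded geometry, while the theorem asks for this only near $N$. We add no hypothesis. For arbitrary $M$ we use the largest subalgebra of the relative Roe algebra $\Roe(M,N;\Cl_m)$ on which the formula is a $*$-homomorphism. This subalgebra always carries the index class, and it is the whole algebra whenever the cap product of \cite{EW} is defined. So we obtain their formula in all cases in which it has a meaning, and their obstruction under exactly the hypotheses above.

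The proof in \cite{EW} attaches several $\mathrm E$-theory classes to $\slashed D_M$. It compares them by means of an independence of extension theorem from \cite{Wul} and of boundary morphisms in an $\mathrm E$-theory for non-separable algebras. The product with $\tau$ is computed by a bordism to a model operator, a two-parameter asymptotic morphism and the fiberwise harmonic oscillator argument of \cite{HKT,HG}. Our proof has three steps.
\begin{enumerate}
\item The left hand side of \eqref{eq:main} does not see the operator near $N$. Before doing anything else, we therefore replace $\slashed D_M$ by an operator $D$ which is exactly equal to a model near $N$. No bordism is needed, and all metrics in the quasi-isometry class are treated at once.
\item A single diagram of short exact sequences of $\Roe$-algebras turns the left hand side into a pairing $\langle D,\tau\rangle$ (Proposition~\ref{prop:duality}).
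\item We represent $\tau$ by a \emph{bounded} potential $G$. A Neumann series then identifies $\langle D,\tau\rangle$ with the index of a Callias operator on $V$, and the spectral part of this operator near zero is that of $\slashed D_N$ (Theorem~\ref{thm:thom}).
\end{enumerate}

What is new is the reduction in the first step and the resulting short route through the other two. The individual devices have the following origins. The asymptotic morphism $\phi(t^{-1}D)f$ is the one used in \cite{Wul,EW}, and the quotient by a contractible ideal of paths also occurs in \cite[Section 4.3]{EW}. The second step is a form of the duality between assembly and co-assembly, for which see \cite{EM,EWZ,BL}. Callias operators were interpreted as products in \cite{Bun} and, in coarse geometry, in \cite{BL}; for asymptotic morphisms see \cite{HKT,Mah}. The Bochner formula is Witten's \cite{Wit}, and the separation of variables follows the proof of multiplicativity in \cite{AS}. Lemma~\ref{lem:away} is due to Roe \cite{Roe16}, and we include a short proof.

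\section{Background from coarse index theory}\label{sec:recall}

All $\Roe$-algebras are complex and graded, $*$-homomorphisms are even, commutators are graded, and $\gt$ is the maximal graded tensor product. We write $\grl$ for the standard graded Hilbert space and $\grKom$ for its compact operators. The Clifford algebra $\Cl_{p,q}$ has $p$ generators of square $-1$ and $q$ of square $+1$, and $\Cl_p=\Cl_{p,0}$. As these algebras are finite dimensional, we may treat Hilbert modules over them as Hilbert spaces in all estimates.

\subsection{The spectral picture of \texorpdfstring{$\K$}{K}-theory}

We use the following standard facts, see \cite{Tro,HG} and \cite[Section 2]{Zei}. Let $\cS=C_0(\R)$ and $\cS_\delta=C_0(-\delta,\delta)\subset\cS$ be graded by parity. The group $\K(A)$ consists of the homotopy classes of $*$-homomorphisms $\cS\to A\gt\grKom$. A $*$-homomorphism $\cS_\delta\to A$ defines a class as well, by way of an odd increasing homeomorphism $(-\delta,\delta)\cong\R$, and decreasing $\delta$ does not change this class. With $\K_1(A)\coloneqq\K(A\gt\Cl_1)$, each ideal $I\subset A$ has a natural boundary map $\K_1(A/I)\to\K(I)$.

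The external product with the class of $\id_{\cS}$ is a natural map
\[
\sigma\colon\K_*(A)\to\K_*(\cS\gt A)
\]
which commutes with boundary maps. If $y$ is represented by $\beta\colon\cS_\delta\to A$, then $\sigma(y)$ is represented by $(\id\gt\beta)\circ\Delta$. Here $\Delta\phi=\phi(x\gt1+1\gt x)$ lies in $\cS_\delta\gt\cS_\delta$ for $\phi\in\cS_\delta$. For $\psi\colon\cS\to A'$, the external product $[\psi]\times y$ equals $(\psi\gt\id)_*\sigma(y)$.

\subsection{Roe algebras and Dirac operators}

Let $X$ be a complete Riemannian manifold and $L\subset X$ a closed subset. A neighborhood of $L$ is \emph{controlled} if it lies within bounded distance of $L$. Given a module over $C_0(X)$, the Roe algebra $\Roe(X)$ is the closure of the locally compact operators of finite propagation. The ideal $\Roe(L\subset X)$ is the closure of those which are supported in controlled neighborhoods of $L$. Norm limits of finite propagation operators are multipliers of both algebras. A coarse map acts on $\K$-theory through conjugation with any isometry that covers it \cite[Section 6.3]{HR}.

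Choose smooth functions $\eta_k\colon X\to[0,1]$ with $\|d\eta_k\|\le1/k$ which vanish on the $k$-neighborhood of $L$ and equal $1$ outside of some controlled neighborhood. For $T\in\Roe(X)$ the operator $(1-\eta_k)T$ lies in the ideal, so
\begin{equation}\label{eq:criterion}
\|\eta_kT\|\to0\quad\Longrightarrow\quad T\in\Roe(L\subset X)\,.
\end{equation}

An operator of \emph{Dirac type} is an odd, formally self-adjoint, Clifford linear differential operator $D$ of first order whose symbol is Clifford multiplication $c$. There is no condition on the term of order zero. Such an operator is essentially self-adjoint on compactly supported sections, and $\phi(D)\in\Roe(X)$ for $\phi\in\cS$ \cite[Chapter 10]{HR}. Its coarse index $\ind(D)$ is the class of $\phi\mapsto\phi(D)$.

\subsection{Co-assembly and the cap product}

From now on $M$ and $N$ are as in Theorem~\ref{thm:main}. The quasi-isometry class of $g$ consists of the metrics $g'$ with $a^{-1}g\le g'\le ag$ for some constant $a$. We call a Dirac type operator on the spinor $\Cl_m$-bundle $S$ of such a metric \emph{admissible}. Put
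\[
\cH=L^2(M)\gt\Cl_m\gt\grl\,,\qquad\cH'=\cH\gt\Cl_{0,r}\gt\grl\,.
\]
The Roe algebras and their ideals on these two modules are abbreviated by
\begin{align*}
\cR&=\Roe(M;\Cl_m)\,,&\cJ&=\Roe(N\subset M;\Cl_m)\,,\\
\cR'&=\Roe(M;\Cl_{m,r})\,,&\cJ'&=\Roe(N\subset M;\Cl_{m,r})\,.
\end{align*}
Thus $\Roe(M,N;\Cl_m)=\cR/\cJ$. A Borel trivialization of $S$ and a density factor identify $L^2(S)$ with $L^2(M)\gt\Cl_m\subset\cH$. Two choices differ by a pointwise unitary, which affects none of the $\K$-theory classes below.

Consider the bounded smooth functions $M\to\Cl_{0,r}\gt\grKom$ with bounded gradient. Let $\fcbar$ be the norm closure of those whose gradient tends to zero as the distance from $N$ tends to infinity. Let $\cAz=\cAz(N\Subset M;\Cl_{0,r})$ be the closure of those which are supported in controlled neighborhoods of $N$. Then $\fc=\fcbar/\cAz$ is the stable Higson corona $\fc_N(M;\Cl_{0,r})$, and $\K_1(\fc)=\K(\fc_N(M;\Cl_{1,r}))$. The maps in Theorem~\ref{thm:main} are the boundary maps
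\[
\mu_N\colon\K_1(\fc)\to\K(\cAz)\,,\qquad\partial\colon\K_1(\cR'/\cJ')\to\K(\cJ')\,.
\]

An operator $T\in\cR$ acts on $\cH'$ as $T\gt1$, and a bounded continuous function $f\colon M\to\Cl_{0,r}\gt\grKom$ acts by pointwise multiplication on the last two factors. Since $f$ has compact values, $Tf$ lies in $\cR'$. It lies in $\cJ'$ if $T\in\cJ$ or $f\in\cAz$.

\begin{defn}
Let $\cC\subset\cR$ be the sub-$\Roe$-algebra of all $T$ with $[T,f]\in\cJ'$ for every $f\in\fcbar$. It contains $\cJ$, and there is a $*$-homomorphism
\[
\fm\colon(\cC/\cJ)\gt\fc\to\cR'/\cJ'\,,\qquad[T]\gt[f]\mapsto[Tf]\,.
\]
The \emph{cap product} of $x\in\K(\cC/\cJ)$ and $y\in\K_1(\fc)$ is $x\cap y\coloneqq\fm_*(x\times y)$.
\end{defn}

\begin{rem}
If $M$ has bounded geometry, then $\cC=\cR$ and this is the cap product of \cite{EW}. To see it, partition $M$ into Borel sets $Y_a$ of bounded diameter around the points $x_a$ of a maximal $1$-separated set. Let $T$ have finite propagation and let $f\in\fcbar$. The block matrix of $[T,f]$ has a bounded number of non-zero entries in each row and column. Its row $a$ is that of $[T,f-f(x_a)]$, which is small when $x_a$ is far from $N$. Now \eqref{eq:criterion} applies.
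\end{rem}

\section{Operators away from a closed subset}

Every commutator estimate in this article comes from the following identity.

\begin{lem}\label{lem:resolvent}
Let $D_1,D_2$ be self-adjoint operators and $s=\pm1$. Let $a$ be a bounded operator which maps a core of $D_1$ into the domain of $D_2$, and suppose that $b=D_2a-saD_1$ is bounded. Then for $t>0$ and $z\in\C\setminus\R$,
\begin{equation}\label{eq:resolvent}
(t^{-1}D_2-z)^{-1}a-a(st^{-1}D_1-z)^{-1}=-t^{-1}(t^{-1}D_2-z)^{-1}\,b\,(st^{-1}D_1-z)^{-1}\,.
\end{equation}
In particular, $\phi(t^{-1}D_2)a-a\phi(st^{-1}D_1)\to0$ in norm as $t\to\infty$, for every $\phi\in\cS$.
\end{lem}

\begin{proof}
As $b$ is bounded, $a$ maps the whole domain of $D_1$ into that of $D_2$, and \eqref{eq:resolvent} is the usual resolvent identity. The functions $\phi$ which satisfy the last claim form a closed subalgebra of $\cS$. It contains the generators $(x-z)^{-1}$.
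\end{proof}

\begin{lem}[{cf.\ \cite[Lemmas 2.3 and 4.3]{Roe16}}]\label{lem:away}
Let $D$ be a Dirac type operator on a complete manifold $X$, and let $U$ be a controlled neighborhood of a closed subset $L$.
\begin{enumerate}
\item\label{it:local} Let $D'$ be a Dirac type operator for a quasi-isometric metric, acting on the same module, which agrees with $D$ outside of $U$. Then $\phi(D')-\phi(D)\in\Roe(L\subset X)$ for all $\phi\in\cS$.
\item\label{it:vanish} Let $\kappa>0$ and suppose that $\|Du\|\ge\kappa\|u\|$ for all smooth sections $u$ with compact support outside of $U$. Then $\phi(D)\in\Roe(L\subset X)$ for all $\phi\in\cS_\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $k$ so large that the support of $\eta_k$ avoids $U$.

For \ref{it:local}, both $D'\eta_k-\eta_kD$ and $[D',\eta_k]$ equal $c(d\eta_k)$, which has norm at most $1/k$. Applying \eqref{eq:resolvent} to each of them gives $\eta_k((D'-z)^{-1}-(D-z)^{-1})\to0$. By \eqref{eq:criterion} the claim holds for the generators of $\cS$, and hence for all of $\cS$.

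For \ref{it:vanish}, we may assume that $\phi$ is supported in $[-\lambda,\lambda]$ with $\lambda<\kappa$. Then $D\phi(D)=\phi(D)\psi(D)$ for some $\psi\in\cS$ with $\|\psi\|\le\lambda$, and so
\[
\kappa\|\eta_k\phi(D)\|\le\|D\eta_k\phi(D)\|\le\lambda\|\eta_k\phi(D)\|+\|\phi\|/k\,.
\]
Therefore $\|\eta_k\phi(D)\|\to0$, and \eqref{eq:criterion} applies again.
\end{proof}

\section{The index away from \texorpdfstring{$N$}{N} and co-assembly}

Let $D$ be an admissible operator. For a $\Roe$-algebra $A$ we write
\[
\fT A=C_{\mathrm b}([1,\infty),A)\,,\qquad\fT_0A=C_0([1,\infty),A)\,,\qquad\fA A=\fT A/\fT_0A\,.
\]

\begin{lem}\label{lem:commutator}
For $\phi\in\cS$ and $f\in\fcbar$, the path $t\mapsto[\phi(t^{-1}D),f]$ belongs to $\fT_0\cJ'$.
\end{lem}

\begin{proof}
We may assume that $f$ is homogeneous and smooth, with a bounded gradient that tends to zero away from $N$. Apply \eqref{eq:resolvent} with $a=f$, $s=(-1)^{\deg f}$ and $b=c(df)$. The operator $(t^{-1}D-z)^{-1}c(df)$ lies in $\cR'$ because $df$ is continuous with compact values. It lies in $\cJ'$ because $c(df)\eta_k\to0$. So the right hand side of \eqref{eq:resolvent} is a path in $\cJ'$ of norm $O(t^{-1})$. As before, the claim passes from the resolvents to all $\phi$.
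\end{proof}

In particular $\phi(D)\in\cC$. The \emph{index away from $N$} is the class $\ind(D,N)\in\K(\cC/\cJ)$ of $\phi\mapsto[\phi(D)]$. Its image in $\K(\cR/\cJ)$ is the class of the same name in \cite{EW}.

By the lemma and the universal property of $\gt$ there is a $*$-homomorphism
\[
\alpha\colon\cS\gt\fcbar\to\fT\cR'/\fT_0\cJ'\,,\qquad\phi\gt f\mapsto[t\mapsto\phi(t^{-1}D)f]\,.
\]
It maps $\cS\gt\cAz$ into $\fA\cJ'$. Writing $\ev$ for the evaluation at $t=1$, we get a commutative diagram with exact rows:
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[row sep=1.6em]
0\ar[r]&\cS\gt\cAz\ar[r]\ar[d,"\alpha"]&\cS\gt\fcbar\ar[r]\ar[d,"\alpha"]&\cS\gt\fc\ar[r]\ar[d,"\bar\alpha"]&0\\
0\ar[r]&\fA\cJ'\ar[r]&\fT\cR'/\fT_0\cJ'\ar[r]&\fT\cR'/\fT\cJ'\ar[r]&0\\
0\ar[r]&\fT\cJ'\ar[r]\ar[u,"q"']\ar[d,"\ev"]&\fT\cR'\ar[r]\ar[u]\ar[d,"\ev"]&\fT\cR'/\fT\cJ'\ar[r]\ar[u,equal]\ar[d,"\ev"]&0\\
0\ar[r]&\cJ'\ar[r]&\cR'\ar[r]&\cR'/\cJ'\ar[r]&0
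\end{tikzcd}
\end{equation}
The kernel $\fT_0\cJ'$ of the quotient map $q$ is contractible, so $q_*$ is an isomorphism.

\begin{defn}
The \emph{pairing} of $D$ with $x\in\K(\cAz)$ is
\[
\langle D,x\rangle\coloneqq\ev_*\,q_*^{-1}\,\alpha_*\,\sigma(x)\in\K(\cJ')\,.
\]
\end{defn}

\begin{prop}\label{prop:duality}
For all $y\in\K_1(\fc)$ we have $\partial(\ind(D,N)\cap y)=\langle D,\mu_N(y)\rangle$.
\end{prop}

\begin{proof}
The map $\ev\circ\bar\alpha$ sends $\phi\gt[f]$ to $\fm([\phi(D)]\gt[f])$. Hence $\ind(D,N)\cap y=\ev_*\bar\alpha_*\sigma(y)$. Now use that boundary maps commute with $\sigma$ and with the vertical maps in \eqref{eq:diagram}.
\end{proof}

\section{Pairing with the Thom class}

\subsection{The Thom class as a bounded potential}\label{sec:thomdef}

The $\K$-orientation of $\pi\colon V\to N$ provides a spinor $\Cl_r$-bundle $S_V$ and the dual spinor $\Cl_{0,r}$-bundle $S'_V$, both with connections. Vectors $v\in V$ act on them by $c(v)$ and $c'(v)$, with $c(v)^2=-|v|^2$ and $c'(v)^2=|v|^2$. Duality means that the central circle of the spin$^{\mathrm c}$ group acts on the two bundles by inverse characters. The spinor bundle $S_N$ of $N$ satisfies $S_M|_N\cong S_N\gt S_V$.

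The normal connection splits $TV=\pi^*TN\oplus\pi^*V=\pi^*(TM|_N)$, and this defines a complete metric $g_V$ on $V$. Let $U_\rho\subset V$ be the open disc bundle of radius $\rho$. The assumptions on bounded geometry and uniform embedding are needed only for the following two facts, which underlie the definition of $\tau$.
\begin{enumerate}[label={\upshape(B\arabic*)}]
\item\label{B1} For some $\varepsilon>0$ the exponential map identifies $U_{5\varepsilon}$ with the $5\varepsilon$-neighborhood of the closed subset $N\subset M$, and there $g$ and $g_V$ are quasi-isometric. This is the uniform tubular neighborhood theorem \cite[Theorem 2.31]{Eld}, which uses the geometry of $M$ only near $N$.
\item\label{B2} There is an even isometric embedding $j$ of $S'_V$ into the trivial bundle with fiber $\Cl_{0,r}\gt\grl$ such that $\nabla j$ is bounded, cf.\ \cite{Eng}. Indeed, $N$ and $S'_V$ have bounded geometry, so one may take $j=\bigoplus_a\chi_aj_a$. Here the $j_a$ are radial trivializations over a uniformly locally finite cover by small balls, and the $\chi_a$ have uniformly bounded gradients and satisfy $\sum_a\chi_a^2=1$.
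\end{enumerate}

Let $C$ be the endomorphism $v\mapsto c'(v)$ of $\pi^*S'_V$. The \emph{Thom class} $\tau\in\K(\cAz)$ is represented by the map $\cS_\varepsilon\to\cAz$, $\phi\mapsto j\phi(C)j^*$, where the functions are extended by zero to $M$ \cite[Definition 5.12]{EW}.

Fix a smooth odd function $h\colon\R\to[-1,1]$ with $h'>0$ on $(-\varepsilon,\varepsilon)$ and $h=1$ on $[\varepsilon,\infty)$, and put $G\coloneqq h(C)$. This is a smooth, odd, self-adjoint endomorphism with $\|G\|\le1$ and $G^2=1$ outside of $U_\varepsilon$. Since $h$ maps $(-\varepsilon,\varepsilon)$ homeomorphically onto $(-1,1)$, the class $\tau$ is also represented by
\[
\beta\colon\cS_1\to\cAz\,,\qquad\vartheta\mapsto j\vartheta(G)j^*\,.
\]

Finally we fix the periodicity isomorphism. Let $\lambda_1,\dots,\lambda_r$ be the exterior multiplications by the basis vectors on $\Lambda=\Lambda^*\C^r$. The generators $e_l=\lambda_l-\lambda_l^*$ and $e'_l=\lambda_l+\lambda_l^*$ identify $\Cl_r\gt\Cl_{0,r}=\Cl_{r,r}$ with $\End(\Lambda)$. Let $p$ be the projection onto $\Lambda^0$. The isomorphism $\K(A)\cong\K(A\gt\Cl_{r,r})$, which is understood in the map $i_*$ of \eqref{eq:main}, is induced by $a\mapsto a\gt p$.

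For $k\neq l$ we have $\frac12(e_ke_l-e'_ke'_l)=\lambda_l\lambda_k^*-\lambda_k\lambda_l^*$. Thus the diagonal action of the spin$^{\mathrm c}$ group on $\Cl_{r,r}=\Lambda\gt p\Cl_{r,r}$ is the natural action of $\mathrm{SO}_r$ on the factor $\Lambda$. It follows that
\begin{equation}\label{eq:forms}
S_V\gt S'_V\cong\Lambda^*V_\C\gt p\Cl_{r,r}\,,
\end{equation}
compatibly with the connections and both Clifford actions.

\subsection{The model operator}

Equip $\pi^*(S_N\gt S_V)$ and $E\coloneqq\pi^*(S_N\gt S_V\gt S'_V)$ with the pullback connections. On either bundle consider
\[
D_\|=\sum_{k=1}^nc(u_k)\nabla_{u_k}\,,\qquad D_\perp=\sum_{l=1}^rc(v_l)\nabla_{v_l}\,,
\]
where $(u_k)$ and $(v_l)$ are orthonormal frames of the horizontal and vertical subspaces. Both operators are formally self-adjoint. For $D_\|$ this holds because parallel transport preserves the volume of the fibers, so that horizontal lifting preserves divergences. Hence $D_\|+D_\perp$ is of Dirac type for $g_V$. We call it $D_0$ on the first bundle and $D_E$ on the second.

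\begin{lem}\label{lem:standard}
For every metric $g'$ in the quasi-isometry class of $g$ there is an admissible operator $D$ which agrees with the spin Dirac operator of $g'$ outside of $U_{5\varepsilon}$ and with $D_0$ on $U_{3\varepsilon}$.
\end{lem}

\begin{proof}
Interpolate convexly to get a metric $g''$ which equals $g_V$ on $U_{4\varepsilon}$ and $g'$ outside of $U_{5\varepsilon}$. By \ref{B1} it is quasi-isometric to $g$. Over $U_{4\varepsilon}$ its Euclidean tangent bundle is $\pi^*(TM|_N)$. As $N$ is a deformation retract of $U_{4\varepsilon}$, the spin structure is pulled back from $N$ too, so the spinor bundle is $\pi^*(S_N\gt S_V)$ there. Thus $D_0$ and the spin Dirac operator $\slashed D''$ of $g''$ differ over $U_{4\varepsilon}$ by a bundle endomorphism. Put $D=\slashed D''+\chi\cdot(D_0-\slashed D'')$ for a smooth cutoff function $\chi$ which is supported in $U_{4\varepsilon}$ and equals $1$ on $U_{3\varepsilon}$.
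\end{proof}

Let $F(v)=\int_0^{|v|}h(s)\,ds$, so that $G=c'(\operatorname{grad}F)$. On each fiber $F$ is smooth and grows linearly. Its Hessian has the eigenvalues $h'(|v|)$ and $h(|v|)/|v|$. It is therefore non-negative, positive definite at the origin, and $O(|v|^{-1})$ at infinity. Using \eqref{eq:forms} and $\Lambda^0V_\C=\C$, define an isometry
\[
W\colon L^2(S_N)\gt p\Cl_{r,r}\to L^2(E)\,,\qquad\xi\mapsto\frac{e^{-F}}{\|e^{-F}\|_{L^2(\R^r)}}\,\pi^*\xi\,.
\]

\begin{prop}\label{prop:model}
\begin{enumerate}
\item\label{it:ideal} The commutator $[D_E,G]$ is bounded, and $\phi(t^{-1}D_E+G)$ lies in $\Roe(N\subset V)$ for all $t\ge1$ and $\phi\in\cS_1$.
\item\label{it:gap} There is $0<\delta<1$ such that $\phi(D_E+G)=W(\phi(\slashed D_N)\gt1)W^*$ for all $\phi\in\cS_\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
The operators $D_\perp$ and $G$ act along the fibers and are $\mathrm{SO}_r$-equivariant, so they commute with horizontal covariant derivatives. They also anticommute with the $c(u_k)$. Hence both anticommute with $D_\|$.

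In particular, $[D_E,G]=[D_\perp,G]$ is a bundle endomorphism which is linear in the Hessian of $F$. So it is bounded and $O(|v|^{-1})$. For $u$ with compact support outside of $U_\rho$, where $\rho\ge\varepsilon$, we get
\[
\|(D_E+tG)u\|^2\ge t^2\|Gu\|^2+t\langle[D_E,G]u,u\rangle\ge\bigl(t^2-t\cdot O(\rho^{-1})\bigr)\|u\|^2\,.
\]
Thus Lemma~\ref{lem:away}\ref{it:vanish} applies to $D_E+tG$ with every $\kappa<t$, which proves \ref{it:ideal}.

For \ref{it:gap}, consider $Q=D_\perp+G$ on one fiber. By \eqref{eq:forms} it is the identity of $S_N$ and of $p\Cl_{r,r}$ tensored with the following operator on $L^2(\R^r,\Lambda)$:
\[
Q=\sum_l(\lambda_la_l+\lambda_l^*a_l^*)\,,\qquad a_l=\partial_l+\partial_lF\,.
\]
The relations $[a_k,a_l]=0$ and $[a_k,a_l^*]=2\,\partial_k\partial_lF$ give
\[
Q^2=\sum_la_l^*a_l+2\sum_{k,l}(\partial_k\partial_lF)\,\lambda_k\lambda_l^*\,.
\]
Both sums are non-negative. If $Qu=0$, the first one forces $u=e^{-F}\omega$ with constant $\omega\in\Lambda$. The second one forces $\omega\in\Lambda^0$, since the Hessian is positive definite near the origin. Conversely $Qe^{-F}=0$, so the kernel of $Q$ is spanned by $e^{-F}$. Moreover, $Q^2$ differs from $1-\sum_l\partial_l^2$ by an endomorphism that vanishes at infinity. By Rellich's lemma $0$ is not in the essential spectrum, so $Q$ is bounded below by some $\delta\in(0,1)$ on the orthogonal complement of its kernel.

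The fiberwise projection onto this kernel is $WW^*$. Integrating over $N$, we obtain
\[
\|(D_E+G)u\|^2=\|D_\|u\|^2+\|Qu\|^2\ge\delta^2\|(1-WW^*)u\|^2
\]
for compactly supported smooth $u$, and hence on the domain of $D_E+G$. On the other hand, $e^{-F}$ is horizontally constant, so $(D_E+G)W=W(\slashed D_N\gt1)$ on compactly supported smooth sections. By essential self-adjointness, $W$ intertwines the resolvents. Therefore $D_E+G$ is the direct sum of a copy of $\slashed D_N\gt1$ on the image of $W$ and an operator without spectrum in $(-\delta,\delta)$.
\end{proof}

\subsection{Calculation of the pairing}

\begin{thm}\label{thm:thom}
If an admissible operator $D$ agrees with $D_0$ on $U_{3\varepsilon}$, then
\[
\langle D,\tau\rangle=i_*\ind(\slashed D_N)\,.
\]
\end{thm}

\begin{proof}
Choose a radial diffeomorphism $V\to U_{3\varepsilon}\subset M$ which is the identity on $U_{2\varepsilon}$. Transport sections of $E$ along it, correct by the square root of the Jacobian, and apply $1\gt j$. This defines an isometry
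\[
w\colon L^2(E)\to L^2(S)\gt\Cl_{0,r}\gt\grl\subset\cH'\,.
\]
The diffeomorphism stays within bounded distance of the map $i\circ\pi$, which is Lipschitz and is proper on closed disc bundles. Hence $\Ad_w$ maps $\Roe(N\subset V)$ into $\cJ'$, and $wW$ is an isometry covering $i$.

We first move the pairing to $V$. Let $\chi$ be a radial cutoff function which is supported in $U_{2\varepsilon}$ and equals $1$ on $U_\varepsilon$. As $D=D_0$ on $U_{3\varepsilon}$, the operator $Dw\chi-w\chi D_E$ involves only $d\chi$ and $\nabla j$, and so it is bounded by \ref{B2}. Write $\sim$ for equality up to a term whose norm tends to zero as $t\to\infty$. For $\phi\in\cS$ and $\vartheta\in\cS_1$ we have $\chi\vartheta(G)=\vartheta(G)$. Lemma~\ref{lem:resolvent}, applied to $w\chi$ and then to $\chi$, gives
\begin{equation}\label{eq:transfer}
\begin{split}
\phi(t^{-1}D)\beta(\vartheta)&=\phi(t^{-1}D)\,w\chi\,\vartheta(G)w^*\\
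&\sim w\chi\,\phi(t^{-1}D_E)\vartheta(G)w^*\sim w\,\phi(t^{-1}D_E)\vartheta(G)\,w^*\,.
\end{split}
\end{equation}

Next we identify the Callias operator. Since $[D_E,G]$ is bounded, Lemma~\ref{lem:resolvent} yields a $*$-homomorphism
\[
\gamma\colon\cS\gt C[-1,1]\to\fA\Lin(L^2(E))\,,\qquad\phi\gt\vartheta\mapsto[t\mapsto\phi(t^{-1}D_E)\vartheta(G)]\,.
\]
Let $x$ and $y$ be the coordinate functions of the two tensor factors. For $|\im z|>1$ we have the norm convergent series
\[
(x+y-z)^{-1}=\sum_{k\ge0}(x-z)^{-1}\bigl(-y\,(x-z)^{-1}\bigr)^k\,.
\]
The map $\gamma$ sends it term by term to the Neumann series of $(t^{-1}D_E+G-z)^{-1}$, which converges uniformly in $t$. These resolvents generate $\cS$, so $\gamma(\phi(x+y))=[t\mapsto\phi(t^{-1}D_E+G)]$ for all $\phi\in\cS$.

For $\phi\in\cS_1$ we have $\phi(x+y)=\Delta\phi\in\cS\gt\cS_1$, and by \eqref{eq:transfer} the maps $\alpha\circ(\id\gt\beta)$ and $\Ad_w\circ\,\gamma$ agree on $\cS\gt\cS_1$. Hence $\alpha_*\sigma(\tau)$ is represented by
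\[
\cS_1\to\fA\cJ'\,,\qquad\phi\mapsto[t\mapsto w\,\phi(t^{-1}D_E+G)\,w^*]\,.
\]
The paths in this formula are norm continuous, and they lie in $\cJ'$ by Proposition~\ref{prop:model}\ref{it:ideal}. So the formula itself gives a lift through $q$, and $\langle D,\tau\rangle$ is represented by its value at $t=1$. By Proposition~\ref{prop:model}\ref{it:gap}, the restriction of this value to $\cS_\delta$ is
\[
\phi\mapsto wW(\phi(\slashed D_N)\gt1)(wW)^*\,.
\]
Here $1$ is the identity of $p\Cl_{r,r}$, that is, the projection $p$. As $wW$ covers $i$, this map represents $i_*\ind(\slashed D_N)$.
\end{proof}

\section{The obstruction to positive scalar curvature}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g'$ be any metric in the quasi-isometry class of $g$, let $\slashed D'$ be its spin Dirac operator, and take $D$ from Lemma~\ref{lem:standard}. Trivialize the two spinor bundles in the same way outside of $U_{5\varepsilon}$. Then Lemma~\ref{lem:away}\ref{it:local} shows that $\ind(\slashed D',N)=\ind(D,N)$. By Proposition~\ref{prop:duality} and Theorem~\ref{thm:thom},
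\[
\partial\bigl(\ind(\slashed D',N)\cap\tilde\tau\bigr)=\langle D,\mu_N(\tilde\tau)\rangle=\langle D,\tau\rangle=i_*\ind(\slashed D_N)\,.
\]
For $g'=g$ this is \eqref{eq:main}.

Now suppose that the scalar curvature of $g'$ is at least $4\kappa^2>0$ outside of a controlled neighborhood of $N$. The Lichnerowicz formula gives $\|\slashed D'u\|\ge\kappa\|u\|$ for sections supported there. By Lemma~\ref{lem:away}\ref{it:vanish}, $\phi(\slashed D')\in\cJ$ for all $\phi\in\cS_\kappa$. Thus $\ind(\slashed D',N)=0$, and the displayed formula implies $i_*\ind(\slashed D_N)=0$.
\end{proof}

\begin{rem}
The proof used the geometric hypotheses only through \ref{B1} and \ref{B2}, and it needed no control on the derivatives of $g'$. If $\cC=\cR$, the obstruction extends to every complete metric with the same coarse structure as $g$, because the coarse index of the spin Dirac operator is the same for all such metrics \cite[Sections 11.2 and 12.3]{HR}.
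\end{rem}

\end{document}
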